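# Two Snapshots Suffice: Blind Gain Calibration for Compressive Imaging by Random Convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compressive imager has few sensors, their gains are often unknown, and its sensing operator must be one that optics can implement. To our knowledge, recovery at the compressed sensing rate with unrestricted positive gains has been proved only for matrices with independent Gaussian entries. We prove it for random convolutions. For any fixed layout of $m\gtrsim s\log^4 n$ sensors, two snapshots allow a linear program to recover every $s$-sparse signal exactly up to scale, whatever the positive gains. The guarantee is stable under noise and survives a constant fraction of faulty sensors. It extends to complex gains in a sector, to phase-only measurements and, with one fixed random mask, to other signal models. The main step is a transfer theorem: at this sampling rate, every Lipschitz statistic of a subsampled random convolution is close to its Gaussian value, uniformly over the signal model. This also gives the $\ell_1/\ell_2$ restricted isometry property of partial circulant matrices without the earlier restriction $s\lesssim\sqrt n$.

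*Keywords: blind calibration, random convolution, sample complexity, phase-only compressed sensing, universality.*

## 1 Introduction

Compressed sensing recovers an $s$-sparse signal from about $s$ measurements, up to logarithmic factors, when the sensing operator is known. In a real imager, each sensor also multiplies its input by an unknown gain. Cambareri and Jacques [1] proposed to estimate these gains together with the signal, from several snapshots taken with fresh random operators. Their guarantee covers i.i.d. sub-Gaussian matrices, signals in a known subspace, and real gains within about 3% of one.

The device that motivates their work meets none of these assumptions. It performs a random convolution [3], its input is sparse with unknown support, and its gains may be far from one. The experiments reported in [1, 2] suggest that each assumption can be dropped, but the theory was left open. We drop all three together, and show that the number of sensors needed is that of calibrated compressed sensing up to logarithmic factors.

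### 1.1 Sensing Models

Signals lie in $\mathbb F^n$, $\mathbb F\in\{\mathbb R,\mathbb C\}$, and are indexed by the grid $\mathbb Z_{n_1}\times\mathbb Z_{n_2}$, with $n=n_1n_2\ge2$. Let $F$ be the Fourier matrix of the grid, with unimodular entries and $F^*F=nI$. Let $R_\Omega$ be the restriction to an arbitrary fixed set $\Omega$ of $m$ grid points.

**Definition 1.1** (Uncalibrated Random Convolution Model). The snapshots are
$$y_l=\operatorname{diag}(g)(A_lx+e_l),\qquad A_l=n^{-1/2}R_\Omega F^*\operatorname{diag}(\xi_l)FD,\qquad l\in[p].$$
The gains $g$, the signal $x$ and the noise $e_l$ are unknown. The matrix $D$ is either the identity or a *mask*, that is, a diagonal matrix of independent random signs drawn once. The filters $\xi_l$ are independent of each other and of $D$, and are of one of two kinds.

- *Gaussian filters:* $A_lx=R_\Omega(c_l*Dx)$, with $c_l$ standard Gaussian in $\mathbb F^n$. For $\mathbb F=\mathbb C$ this means that $\xi_l$ is standard Gaussian.
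- *Phase filters* [3]: the entries of $\xi_l$ are independent uniform phases. For $\mathbb F=\mathbb R$, conjugate frequencies carry conjugate phases, and the at most four self-conjugate frequencies carry signs.

We split the snapshots into $q=\lfloor p/b\rfloor$ groups of size $b$. A *cell* $\kappa$ is a pair formed by a sensor and a group, so there are $M=mq$ cells. The matrix $A_\kappa\in\mathbb F^{b\times n}$ collects the rows seen by the cell, and $y_\kappa=g_\kappa(A_\kappa x+e_\kappa)$. We consider three settings.

| Setting | $\mathbb F$ | $b$ | Gains | Gain field $\mathbb K$ |
|---|---|---|---|---|
| (R) | $\mathbb R$ | 2 | $g_i>0$ | $\mathbb R$ |
| (C) | $\mathbb C$ | 2 | $\operatorname{Re}g_i\ge\tau\lvert g_i\rvert>0$ | $\mathbb C$ |
| (P) | $\mathbb C$ | 1 | $g_i>0$ | $\mathbb R$ |

Here $\tau\in(0,1]$, and we put $\tau=1$ in (R) and (P). In (P) we identify $\mathbb C$ with $\mathbb R^2$, so that $y_\kappa\in\mathbb K^2$ in every setting. The moduli of the gains are unrestricted.

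**Definition 1.2** (Complexity Bound). Let $T$ be a subset of the unit ball of $\mathbb F^n$. A number $\omega\ge1$ is a *complexity bound* for $T$ if either

- (a) $\|u\|_1\le\sqrt\omega$ for all $u\in T$, or
- (b) $D$ is a mask and $\mathbb E\sup_{u\in T}|\operatorname{Re}\langle\gamma,u\rangle|\le\sqrt\omega$, with $\gamma$ standard Gaussian.

### 1.2 Relation to Prior Works

*Blind calibration.* Passing to inverse gains makes the problem linear [5, 6]. Ling and Strohmer [8] analyse this approach for multiple snapshots, including randomly signed Hadamard matrices, with $mp$ of order $n$ up to logarithms. Their lifting method [7] handles sparse signals, but confines the gains to a subspace of dimension $h$ and needs about $sh$ measurements. Li, Lee and Bresler [9] use several input signals and a Gaussian matrix.

*Phase-only sensing.* Setting (P) is phase-only compressed sensing [10]. Jacques and Feuillen [11] proved exact recovery, and uniform and instance-optimal versions followed [12, 13]. These results concern i.i.d. Gaussian matrices, for which they also cover (R). Our program uses the linearisation and normalisation of [10, 11].

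*Structured random matrices.* Krahmer, Mendelson and Rauhut [4] proved the restricted isometry property of partial circulant matrices for $m\gtrsim s\log^2s\log^2n$. General sets are treated with random signs in [14]. These results control quadratic statistics, and less is known about the others.

- Dirksen, Jung and Rauhut [15] obtained the $\ell_1/\ell_2$ isometry and one-bit recovery for Gaussian filters. They need a random $\Omega$ and $s$ at most of order $\sqrt n$, and in that range they have fewer logarithms than we do.
- The one-bit results of [16, 17] use dithering. The latter paper also gives an $\ell_2\to\ell_1$ embedding by a double circulant matrix.
- Cherapanamjeri and Nelson [18] approximate Lipschitz statistics uniformly with many complete Hadamard transforms, hence with more than $n$ measurements.

*Borrowed ideas.* Splitting a vector by the size of its entries appears in [18]. Building the level sets from multiscale approximations is due to Bourgain [19] and Haviv and Regev [20]. Lemma A.1 uses Maurey's empirical method and the sequential fat-shattering argument of [21].

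### 1.3 Main Contributions and Outline

Sec. 2 introduces a convex program and its geometry in expectation. Sec. 3 states the transfer theorem. Sec. 4 gives exact blind calibration of sparse signals, and Sec. 5 treats general priors, noise and faulty sensors. All proofs are in the appendices.

### 1.4 Notation and Conventions

We write $\|\cdot\|$ for Euclidean and spectral norms, and $\operatorname{avg}$ for the mean over the $M$ cells. Standard Gaussian variables have unit variance, and are circular when complex. The constants $C,c>0$ may change from line to line. They are absolute, except that they may depend on the small integers $b$ and $d$. The exponent in the probability $1-n^{-10}$ can be increased by changing the constants, so we freely intersect a bounded number of such events.

## 2 A Convex Approach to Blind Calibration

### 2.1 The Blind Calibration Problem

Fix a norm $\|\cdot\|_\sharp$ on $\mathbb F^n$ that promotes the expected structure.

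**Definition 2.1** (Simple Signals). For $s\ge1$, a vector $x$ is *$s$-simple* if
$$\|x+h\|_\sharp\ge\|x\|_\sharp+\|h\|_\sharp-2\sqrt s\,\|h\|\quad\text{for all }h.$$

An $s$-sparse vector is $s$-simple for the $\ell_1$ norm, and a matrix of rank $k$ is $2k$-simple for the nuclear norm. Taking $h=-x$ gives $\|x\|_\sharp\le\sqrt s\|x\|$. For $r\ge 1$, put
$$\|u\|_{(r)}=\max\{\|u\|,\ \|u\|_\sharp/\sqrt r\},\qquad T_r=\{u:\|u\|_{(r)}\le1\}.$$
For each cell, choose an orthonormal basis $\pi_\kappa,\nu_\kappa$ of $\mathbb K^2$ with $y_\kappa=\|y_\kappa\|\pi_\kappa$.

**Definition 2.2** (Convex Blind Calibration Problem). Let $\bar u$ be any solution of
$$\min_u\ \operatorname{avg}|\nu_\kappa^*A_\kappa u|+\frac{\|u\|_\sharp}{\sqrt r}\qquad\text{subject to}\qquad a(u):=\operatorname{avg}\pi_\kappa^*A_\kappa u=1.\tag{2.1}$$
If the problem is infeasible, put $\bar u=0$.

The first term asks that $A_\kappa u$ be parallel to $y_\kappa$, and the constraint fixes the scale, which the data cannot determine. In setting (R) with the $\ell_1$ norm, (2.1) is a linear program.

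### 2.2 The Geometry of Blind Calibration

For $z,v\in\mathbb K^2$, let $\sigma(z,v)$ be the smallest singular value of the matrix with columns $z,v$. This function is 1-Lipschitz, and
$$\sigma(z,v)\le|\nu^*z|+|\nu^*v|\qquad\text{for every unit }\nu\in\mathbb K^2.\tag{2.2}$$
So a lower bound on $\operatorname{avg}\sigma(A_\kappa x,A_\kappa w)$ prevents the data term from being small at both $x$ and $w$, whatever the gains and the noise. Below, orthogonality is taken over $\mathbb K$.

**Proposition 2.1** (Transversality in Expectation). *There is an absolute $c_0\in(0,1]$ such that, in each setting, a standard Gaussian $G\in\mathbb F^{b\times n}$ satisfies*
$$\mathbb E\|Gx\|\ge c_0,\qquad\mathbb E\,\sigma(Gx,Gw)\ge c_0\|w\|$$
*whenever $\|x\|=1$, $\|w\|\le1$ and $w\perp x$.*

## 3 Gaussian Behaviour of Random Convolutions

**Theorem 3.1** (Transfer Theorem). *Fix $b,d\ge1$, $\varepsilon\in(0,\frac12]$, and a function $f:\mathbb F^{b\times d}\to\mathbb R$ that is 1-Lipschitz for the Frobenius norm. Let $\omega$ be a complexity bound for $T$. Assume*
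$$M\ge C\varepsilon^{-4}\,\omega\log^4(2n),$$
*and, for phase filters, $n\ge C\varepsilon^{-6}\omega\log(2n)$. Then, with probability at least $1-n^{-10}$,*
$$\big|\operatorname{avg}f(A_\kappa U)-\mathbb Ef(GU)\big|\le\varepsilon$$
*for every $n\times d$ matrix $U$ with columns in $T$, where $G\in\mathbb F^{b\times n}$ is standard Gaussian. On the same event, $\operatorname{avg}\|A_\kappa u\|^2\le K^2$ for all $u\in T$, where $K\ge1$ depends only on $b$.*

The linear dependence on $\omega$ cannot be improved, since the measurements have a kernel on every subspace of dimension greater than $bM$.

The difficulty is the following. For a fixed unit vector $u$, the average concentrates with exponent $M/\|FDu\|_\infty^2$. For sparse $u$ this can be as small as $M/s$, so a union bound costs $M\gtrsim s^2$.

We instead reveal the filter in stages, starting from the frequencies where $FDu$ is largest, and replace the unrevealed part by Gaussian noise. This noise has the same covariance at every sensor. Each stage therefore depends only on a coarse description of $u$. Stages with weak concentration have few possible descriptions, and stages with many descriptions concentrate strongly.

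**Corollary 3.1** (A Single Real Snapshot). *Let $\mathbb F=\mathbb R$ and $b=1$. Under the conditions of Thm. 3.1 with $d=2$, the following hold with probability at least $1-n^{-10}$.*

1. *For all $u\in T$, $\big|\operatorname{avg}|A_\kappa u|-\sqrt{2/\pi}\,\|u\|\big|\le\varepsilon$.*
2. *For all unit $u,u'\in T$, the fraction of cells where $A_\kappa u$ and $A_\kappa u'$ differ in sign is within $C\sqrt\varepsilon$ of $\pi^{-1}\arccos\langle u,u'\rangle$.*
3. *Let $T$ be convex and $x\in T$ a unit vector. Suppose only that each $y_\kappa$ has the sign of $A_\kappa x$. Then every maximiser of $\operatorname{avg}\,\operatorname{sign}(y_\kappa)A_\kappa u$ over $T$ is within $C\sqrt\varepsilon$ of $x$.*

Part 1 extends the isometry of [15] to every sensor layout, to phase filters, and to sparsities up to order $n/\log^4n$. Part 3 concerns the estimator of [22], and allows each sensor its own unknown nonlinear response.

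## 4 Blind Calibration of Sparse Signals

We first transfer Prop. 2.1 to the actual sensing model.

**Proposition 4.1** (Regularity Condition). *Let $\omega$ be a complexity bound for $T_r$, and assume*
$$M\ge C\omega\log^4(2n),\qquad\text{and, for phase filters, }\ n\ge C\omega\log(2n).\tag{4.1}$$
*With probability at least $1-n^{-10}$, for all $u$, all unit $x\in T_r$ and all $w\in T_r$ with $w\perp x$,*
$$(\operatorname{avg}\|A_\kappa u\|^2)^{1/2}\le K\|u\|_{(r)},\qquad\operatorname{avg}\|A_\kappa x\|\ge\tfrac78c_0,\tag{4.2}$$
$$\operatorname{avg}\sigma(A_\kappa x,A_\kappa w)\ge c_0\|w\|-\tfrac18c_0.\tag{4.3}$$

When $p\le2$ we have $M\le n$, so the second condition in (4.1) follows from the first. From now on $r=C_1s/\tau^2$, where the absolute constant $C_1\ge2$ is fixed in App. C.

**Theorem 4.1** (Exact Recovery). *Take two snapshots in setting (R) or (C), or one snapshot in setting (P). Let $\|\cdot\|_\sharp=\|\cdot\|_1$ and*
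$$m\ge C\tau^{-2}s\log^4(2n).$$
*With probability at least $1-n^{-10}$, the following holds for all non-zero $s$-sparse $x$ and all admissible gains. In absence of noise, (2.1) has a unique solution, and $x=\alpha\bar u$ for some $\alpha\in\mathbb K$. At every sensor with $A_\kappa x\ne0$,*
$$\alpha g_\kappa=(A_\kappa\bar u)^*y_\kappa/\|A_\kappa\bar u\|^2.$$

No mask is needed here. The number of snapshots is minimal in setting (R): one real snapshot with arbitrary positive gains carries only $m$ signs, which cannot determine every $s$-sparse direction when $s\ge2$.

**Corollary 4.1** (Unrestricted Signs and Phases). *Consider two noiseless snapshots in setting (R) or (C), and assume only that the gains are non-zero. With probability at least $1-n^{-10}$:*

1. *If $m\ge Cs\log^4(2n)$, the data determine every $s$-sparse signal, among $s$-sparse signals, up to scale.*
2. *If $m\ge Cs^2\log^4(2n)$, every such signal is recovered up to scale by solving $n$ convex programs.*

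## 5 Blind Calibration with General Priors in the Presence of Noise

We now allow a set $O$ of *faulty* cells, on which $y_\kappa$ is arbitrary. The noise level on the other cells is $\eta=M^{-1}\sum_{\kappa\notin O}\|e_\kappa\|$.

**Theorem 5.1** (Stable Recovery). *Let $\|\cdot\|_\sharp$ be any norm, let $\omega$ be a complexity bound for $T_r$, and assume (4.1). With probability at least $1-n^{-10}$, every solution of (2.1) satisfies*
$$\min_{\alpha\in\mathbb K}\|\alpha\bar u-x\|\le\frac C\tau\Big(\eta+\inf_{x'\ s\text{-simple}}\|x-x'\|_{(r)}\Big).$$
*This holds simultaneously for all signals $x$, all admissible gains, all noise, and all sets $O$ with $|O|\le c\tau^2M$.*

The program uses neither $\eta$ nor $O$. In particular, simple signals are recovered exactly despite the faulty cells when $\eta=0$.

With a mask, one can take $\omega=\max\{1,r(\mathbb E\|\gamma\|_{\sharp*})^2\}$, where $\|\cdot\|_{\sharp*}$ is the dual norm. This gives $M\gtrsim\tau^{-2}s\log^5(2n)$ for sparsity in any orthonormal basis, such as wavelets. It gives $M\gtrsim\tau^{-2}k(n_1+n_2)\log^4(2n)$ for images of rank $k$.

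## 6 Conclusion

A random convolution imager can calibrate itself from two snapshots at the compressed sensing rate, up to logarithmic factors. The reason is that its Lipschitz statistics are uniformly those of a Gaussian matrix.

Three questions remain open here. We do not know the optimal power of the logarithm. Our proof needs independence across frequencies, so it does not cover filters with $\pm1$ entries in the pixel domain. Finally, for unrestricted phases our efficient guarantee is quadratic in $s$.

# Appendices

## A Technical Tools

We use three known results.

**(T1) Concentration** [23]. If $\Phi$ is an $L$-Lipschitz function of independent standard Gaussian variables, then $\mathbb P(|\Phi-\mathbb E\Phi|>t)\le2e^{-ct^2/L^2}$. The same holds for uniform phases, which are Lipschitz images of Gaussian variables. It holds for random signs when $\Phi$ is convex. The maximum of $N$ such deviations has mean at most $CL\sqrt{\log 2N}$.

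**(T2) Suprema of chaos** [4, Thm. 3.1, with Dudley's bound]. Let $\zeta$ have independent real entries that are centred, have unit variance, and have sub-Gaussian norm at most an absolute constant. For a set $\mathcal A$ of complex matrices, with covering numbers $\mathcal N(t)$ in spectral norm,
$$\mathbb E\sup_{V\in\mathcal A}\|V\zeta\|\le C\sup_{V\in\mathcal A}\|V\|_F+C\int_0^\infty\sqrt{\log\mathcal N(t)}\,dt.$$

**(T3) Sudakov's inequality** [23]. A set of Gaussian width at most $\sqrt\omega$ is covered by $\exp(C\omega/\rho^2)$ Euclidean balls of radius $\rho$ centred in the set.

For $v=(v_j)_{j\in[n]}\in(\mathbb C^d)^n$, put
$$\|v\|_\infty=\max_j\|v_j\|,\qquad\Sigma(v)=\frac1n\sum_jv_jv_j^*,\qquad\|v\|_\circ=\sqrt{\operatorname{tr}\Sigma(v)}.$$
A set of such vectors is *$\Lambda$-regular* if, for every $t>0$, it is covered by at most $\exp(\Lambda^2/t^2)$ balls of radius $t$ for $\|\cdot\|_\infty$. The centres are arbitrary.

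**Lemma A.1** (Entropy of Spectra). *If $\omega$ is a complexity bound for $T$, then with probability at least $1-n^{-10}$ the set $FDT$ is $C\sqrt\omega\log(2n)$-regular, and $\sup_{u\in T}\|FDu\|_\infty\le C\sqrt{\omega\log2n}$.*

*Proof.* *Case (a).* We have $\|FDu\|_\infty\le\sqrt\omega$, so one ball suffices for $t\ge\sqrt\omega$. Each $FDu$ is a convex combination of the $4n$ vectors obtained by multiplying a column of $F$ by $\pm\sqrt{2\omega}$ or $\pm\mathrm i\sqrt{2\omega}$. By Hoeffding's inequality, the mean of $k$ independent samples from this combination has expected error at most $C\sqrt{\omega\log(2n)/k}$ in $\|\cdot\|_\infty$. There are at most $(4n)^k$ such means. Take $k=\lceil C^2\omega\log(2n)/t^2\rceil$.

*Case (b).* The real and imaginary parts of the entries of $FDu$ are $v_\phi(u)=\operatorname{Re}(\phi^\top Du)$, where $\phi$ ranges over $2n$ vectors with unimodular entries. Fix $t>0$ and a constant $C_2$ to be chosen. Put $\rho=t/(C_2\log2n)$ and $T'=\{u\in T-T:\|u\|\le\rho\}$.

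*Step 1: Concentration.* For fixed $z\in\mathbb C^n$, let $S(z)=\sup_{u\in T'}\operatorname{Re}(z^\top Du)$. Comparing signs with Gaussians and applying the Sudakov–Fernique inequality gives $\mathbb ES(z)\le C\|z\|_\infty\sqrt\omega$. Also, $S(z)$ is a convex $\rho\|z\|_\infty$-Lipschitz function of the signs. There are at most $(4n)^k$ signed sums of $k$ vectors $\phi$. By (T1) and a union bound, outside an event of arbitrarily small polynomial probability,
$$S(z)\le C\|z\|_\infty\big(\sqrt\omega+\rho\sqrt{k\log2n}\big)\tag{A.1}$$
for all $k\ge1$ and all such sums $z$. The same argument with $k=1$ and $T$ in place of $T'$ gives the bound on $\|FDu\|_\infty$.

*Step 2: Depth.* Define the depth of a set $P\subset T'$ recursively. The empty set has depth $-1$, and non-empty sets have depth at least $0$. The depth is at least $k+1$ if, for some $\phi$ and $\theta$, both $P\cap\{v_\phi\ge\theta+t\}$ and $P\cap\{v_\phi\le\theta-t\}$ have depth at least $k\ge0$. Depth is monotone in $P$.

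Suppose that $T'$ has depth at least $k$. Follow $k$ successive splits according to independent signs $\epsilon_1,\dots,\epsilon_k$. This produces $\phi_i,\theta_i$ depending only on the earlier signs, and a point $u\in T'$ with $\epsilon_i(v_{\phi_i}(u)-\theta_i)\ge t$ for every $i$. Summing and averaging over the signs gives $kt\le\mathbb E_\epsilon S(\sum_i\epsilon_i\phi_i)$.

Azuma's inequality gives $\mathbb E_\epsilon\|\sum_i\epsilon_i\phi_i\|_\infty\le C\sqrt{k\log2n}$. Hence (A.1) yields
$$kt\le C\sqrt{k\omega\log2n}+Ckt/C_2.$$
For $C_2$ large enough, the depth of $T'$ is therefore at most $C\omega\log(2n)/t^2$.

*Step 3: Covering.* Let $P$ have depth $k\ge0$. For each $\phi$, let $\theta_\phi$ be the supremum of those $\theta$ for which $P\cap\{v_\phi\ge\theta\}$ has depth $k$. Then $P\cap\{v_\phi\ge\theta_\phi+t\}$ has depth less than $k$. So does $P\cap\{v_\phi\le\theta_\phi-3t\}$, since otherwise the split at $\theta_\phi-2t$ would give $P$ depth $k+1$.

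The points outside these $4n$ subsets have spectra in one ball of radius $3t$. By induction, $FDP$ is covered by $(4n+1)^k$ such balls. By (T3), $T$ is covered by $\exp(C\omega/\rho^2)$ translates of $T'$. Thus $FDT$ is covered by $\exp(C\omega\log^2(2n)/t^2)$ balls of radius $3t$.

Apply this to the $O(\log 2n)$ dyadic values of $t$ between $n^{-2}$ and $2\sqrt n$. For radii $t\ge\sqrt n$, one ball suffices. For $t\le Cn^{-2}$, the volume bound $(1+2\sqrt n/t)^{2n}$ is at most $\exp(C'/t^2)$. ∎

We now fix an abstract model. Let $W\in\mathbb C^{m\times n}$ satisfy $\|W\|\le1$ and $|W_{ij}|=n^{-1/2}$. Let $\xi=(\xi_{lj})_{l\in[q],j\in[n]}$ have i.i.d. entries that are either standard complex Gaussians or uniform phases. For $\kappa=(i,l)$ define
$$X_\kappa(v)=\sum_jW_{ij}\xi_{lj}v_j\in\mathbb C^d.$$
This is linear in $v$ and in $\xi$. For every value of $\xi$,
$$(\operatorname{avg}\|X_\kappa(v)\|^2)^{1/2}\le M^{-1/2}\|v\|_\infty\|\xi\|_F.\tag{A.2}$$

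**Lemma A.2** (Energy Bound). *If $\mathcal V$ is $\Lambda$-regular and $\|v\|_\circ\le\rho$ on $\mathcal V$, then*
$$\mathbb E\sup_{v\in\mathcal V}(\operatorname{avg}\|X_\kappa(v)\|^2)^{1/2}\le C\big(\rho+\Lambda\log(2n)/\sqrt M\big).$$

*Proof.* Treating the coordinates separately, we may take $d=1$. Let $\mathcal V_0$ be a maximal subset of $\mathcal V$ whose points are more than $t_0=\rho/\sqrt n$ apart in $\|\cdot\|_\infty$. By (A.2), replacing $\mathcal V$ by $\mathcal V_0$ costs at most $t_0\sqrt{n/m}\le\rho$ in expectation.

Apply (T2) to the matrices $M^{-1/2}I_q\otimes W\operatorname{diag}(v)$, $v\in\mathcal V_0$, once with $\zeta=\sqrt2\operatorname{Re}\xi$ and once with $\zeta=\sqrt2\operatorname{Im}\xi$. Their Frobenius norms are at most $\rho$, and their spectral distances are at most $M^{-1/2}\|v-v'\|_\infty$. The set $\mathcal V_0$ has diameter at most $2\rho\sqrt n$. The entropy integral is therefore at most
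$$M^{-1/2}\int_0^{2\rho\sqrt n}\frac{2\Lambda}{\max(t,t_0)}\,dt\le\frac{C\Lambda\log2n}{\sqrt M}.\qquad∎$$

## B Proofs on the Gaussian Behaviour

Let $\gamma(\Sigma)$ denote a centred circular Gaussian vector with covariance $\Sigma$. Put $\iota=0$ when $\xi$ is Gaussian and $\iota=1$ when it consists of phases.

**Proposition B.1** (Abstract Transfer Bound). *Let $\mathcal V$ be $\Lambda$-regular, with $\|v\|_\circ\le1$ and $\|v\|_\infty\le R$ on $\mathcal V$, where $1\le R\le\Lambda$. For every 1-Lipschitz $f:\mathbb C^d\to\mathbb R$ and $\varepsilon\in(0,\frac12]$,*
$$\mathbb E\sup_{v\in\mathcal V}\big|\operatorname{avg}f(X_\kappa(v))-\mathbb Ef(\gamma(\Sigma(v)))\big|\le C\Big(\varepsilon+\frac{\Lambda\log2n}{\varepsilon\sqrt M}+\frac{\iota R}{\varepsilon^2\sqrt n}\Big).$$

*Proof.* Since $\|v\|_\infty\le\sqrt n\|v\|_\circ$, we may assume $R\le\sqrt n$. Put $t_k=2^{-k}R$ and $J=\lceil\log_2R\rceil$. Then $t_J\le1$ and $J+1\le C\log2n$.

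*Step 1: Level sets.* For each $v\in\mathcal V$ and $k\ge0$, choose a centre $v^k$ from a fixed cover of radius $\varepsilon t_k$, so that $\|v-v^k\|_\infty\le\varepsilon t_k$. The number of possible tuples $(v^0,\dots,v^k)$ is at most
$$\exp\big(\tfrac43\Lambda^2/(\varepsilon t_k)^2\big).\tag{B.1}$$
Let $k(j)$ be the first $k<J$ with $\|v^k_j\|>t_k$, and let $k(j)=J$ if there is none. Define
$$S_k=\{j:k(j)=k\},\qquad\tilde v_j=v_j^{k(j)}.$$
For $k\le J$, the sets $S_0,\dots,S_k$ and the values of $\tilde v$ on them are determined by $(v^0,\dots,v^k)$.

If $j\in S_k$ with $k\ge1$, then $\|v_j^{k-1}\|\le2t_k$ and $\|v_j^k-v_j^{k-1}\|\le3\varepsilon t_k$. Also $\|v^0\|_\infty\le2t_0$. Hence
$$\|\tilde v_j\|\le4t_k\qquad(j\in S_k,\ 0\le k\le J).\tag{B.2}$$
If $j\in S_k$ with $k<J$, then $\|v_j\|\ge t_k/2$, so $\|v_j-\tilde v_j\|\le2\varepsilon\|v_j\|$. On $S_J$ the error is at most $\varepsilon$. Therefore $\|v-\tilde v\|_\circ\le3\varepsilon$.

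*Step 2: The remainder.* For any $k\ge0$, consider the vector equal to $v_j^k-\tilde v_j$ where $k(j)\le k$, and to zero elsewhere. It is determined by $(v^0,\dots,v^k)$, it vanishes for $k=0$, and it lies within $\varepsilon t_k$ of $v-\tilde v$ in $\|\cdot\|_\infty$. By (B.1), the set $\{v-\tilde v:v\in\mathcal V\}$ is $3\Lambda$-regular. Lemma A.2 then gives
$$\mathbb E\sup_v\big|\operatorname{avg}f(X_\kappa(v))-\operatorname{avg}f(X_\kappa(\tilde v))\big|\le C\big(\varepsilon+\Lambda\log(2n)/\sqrt M\big).$$
We can realise $\gamma(\Sigma(v))$ and $\gamma(\Sigma(\tilde v))$ as $n^{-1/2}\sum_j\zeta_jv_j$ and $n^{-1/2}\sum_j\zeta_j\tilde v_j$, with the same Gaussian $\zeta$. The two Gaussian means thus differ by at most $3\varepsilon$. It remains to prove the bound for $\tilde v$.

*Step 3: Interpolation.* We have $\operatorname{tr}\Sigma(\tilde v)\le7$. Take an $\varepsilon^2$-net, in spectral norm, of the positive semidefinite matrices of trace at most 7, and add $2\varepsilon^2I$ to its elements. This gives a fixed family of at most $(C/\varepsilon)^{2d^2}$ matrices. For each $v$ it contains a matrix $\Gamma$ with
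$$\varepsilon^2I\preceq\Gamma-\Sigma(\tilde v)\preceq3\varepsilon^2I.$$
Let $\tilde v^{\le k}$ be $\tilde v$ restricted to $S_0\cup\dots\cup S_k$, with $\tilde v^{\le-1}=0$. For $-1\le k\le J$ define
$$f_k(y)=\mathbb Ef\big(y+\gamma(\Gamma-\Sigma(\tilde v^{\le k}))\big),\qquad\Phi_k=\operatorname{avg}f_k\big(X_\kappa(\tilde v^{\le k})\big).$$
Then $\Phi_J$ is within $C\varepsilon$ of $\operatorname{avg}f(X_\kappa(\tilde v))$, and $\Phi_{-1}$ is within $C\varepsilon$ of $\mathbb Ef(\gamma(\Sigma(\tilde v)))$.

Each $f_k$ is 1-Lipschitz. Its third derivatives are bounded by $C\varepsilon^{-2}$, because the smoothing covariance is at least $\varepsilon^2I$. Most importantly, $\Phi_k$ depends on $v$ only through $(\Gamma,v^0,\dots,v^k)$.

*Step 4: Fluctuations.* Fix such a tuple, with $0\le k\le J$. Let $\mathbb E_k$ integrate only over the variables $\xi_{lj}$ with $j\in S_k$. By (A.2) and (B.2), $\Phi_k$ is a $4t_k/\sqrt M$-Lipschitz function of these variables. Applying (T1) conditionally on the others shows that $\Phi_k-\mathbb E_k\Phi_k$ is sub-Gaussian at this scale.

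By (B.1) and $t_k\le\Lambda$, there are at most $\exp(C\Lambda^2/(\varepsilon t_k)^2)$ tuples. Consequently
$$\mathbb E\sup_v|\Phi_k-\mathbb E_k\Phi_k|\le C\,\frac{t_k}{\sqrt M}\cdot\frac{\Lambda}{\varepsilon t_k}=\frac{C\Lambda}{\varepsilon\sqrt M}.\tag{B.3}$$

*Step 5: Conditional means.* Suppose first that $\xi$ is Gaussian. Since $|W_{ij}|=n^{-1/2}$, the vector $\sum_{j\in S_k}W_{ij}\xi_{lj}\tilde v_j$ is circular Gaussian with covariance
$$\Sigma(\tilde v^{\le k})-\Sigma(\tilde v^{\le k-1})$$
in every cell. Hence $\mathbb E_k\Phi_k=\Phi_{k-1}$. The dependence between cells plays no role, as $\Phi_k$ is an average of one-cell terms.

For phases, replace the variables $\xi_{lj}$, $j\in S_k$, one at a time by standard complex Gaussians. The moments of order one and two agree, so Taylor's formula gives
$$|\mathbb E_k\Phi_k-\Phi_{k-1}|\le C\varepsilon^{-2}n^{-3/2}\sum_{j\in S_k}\|\tilde v_j\|^3.$$
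The sum of these errors over $k$ is at most
$$C\varepsilon^{-2}n^{-1/2}\|\tilde v\|_\infty\|\tilde v\|_\circ^2\le CR/(\varepsilon^2\sqrt n).$$

Summing this bound and (B.3) over the $J+1$ levels controls $\Phi_J-\Phi_{-1}$ and completes the proof. ∎

**Proof of Thm. 3.1.** Condition on a matrix $D$ satisfying Lemma A.1. For $U$ with columns in $T$, let $v_j\in\mathbb C^d$ be the transposed rows of $FDU$. Then $\Sigma(v)=U^\top\overline U$. Products of covers show that these vectors $v$ form a $\Lambda$-regular set with $\|v\|_\infty\le R$, where
$$\Lambda=C\sqrt\omega\log(2n),\qquad R=C\sqrt{\omega\log2n}.$$

*Complex filters.* Let $W=n^{-1/2}R_\Omega F^*$. To treat the $b$ filters of a group together, use the $m\times bn$ matrix $b^{-1/2}[W\ \cdots\ W]$. Use also the vector with entries $\sqrt b\,\delta_a\otimes v_j$, for $a\in[b]$ and $j\in[n]$, where $(\delta_a)$ is the standard basis of $\mathbb C^b$.

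Then $X_\kappa$ lists the entries of $A_\kappa U$. Its covariance is $I_b\otimes\Sigma(v)$, which is that of $GU$. After rescaling by a constant, Prop. B.1 applies. Used with a small constant multiple of $\varepsilon$, it bounds the expected supremum by $\varepsilon/4$.

By (A.2), the supremum is a $CR/\sqrt M$-Lipschitz function of $\xi$. By (T1), it exceeds $\varepsilon/2$ with probability at most $2\exp(-c\varepsilon^2M/R^2)$, which is small enough. Lemma A.2 and the same concentration give the bound $K$.

*Real Gaussian filters.* A real Gaussian filter is $\sqrt2$ times the real part of a complex one. Apply the previous case to $f(\sqrt2\operatorname{Re}(\cdot))/\sqrt2$.

*Real phase filters.* Choose a set $H$ containing one frequency from each pair of distinct conjugate frequencies. Replace $v_j$ by $\sqrt2v_j$ for $j\in H$ and by zero otherwise. Then $A_\kappa U$ equals $\sqrt2\operatorname{Re}X_\kappa$ plus the contribution of at most four self-conjugate frequencies. That contribution has norm at most $CR/\sqrt n$.

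Likewise, $GU$ has the law of $\sqrt2$ times the real part of the corresponding complex Gaussian, plus an independent Gaussian term of mean norm at most $CR/\sqrt n$. The assumption on $n$ makes both errors smaller than $\varepsilon/8$. ∎

**Proof of Cor. 3.1.** Part 1 is Thm. 3.1 with $f(z)=|z|$.

For part 2, sandwich the indicator of a sign disagreement between two $t^{-1}$-Lipschitz functions on $\mathbb R^2$ that agree at distance more than $t$ from the axes. The error is at most $\varepsilon/t+Ct$. Take $t=\sqrt\varepsilon$.

For part 3, we use the midpoint argument of [24]. If $\bar u$ is a maximiser, then $u=(x+\bar u)/2\in T$ satisfies
$$\operatorname{avg}|A_\kappa u|\ge\operatorname{avg}\,\operatorname{sign}(y_\kappa)A_\kappa u\ge\operatorname{avg}|A_\kappa x|.$$
Part 1 gives $\|u\|\ge1-C\varepsilon$. The parallelogram identity then gives $\|x-\bar u\|^2\le C\varepsilon$. ∎

## C Proofs on the Recovery Guarantees

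**Proof of Prop. 2.1.** We have $\sigma(z,tv)\ge t\sigma(z,v)$ for $t\in[0,1]$, and $\|z\|\ge\sigma(z,v)$. It therefore suffices to bound $\mathbb E\sigma(Gx,Gw)$ for unit $w$.

In (R) and (C), the matrix $[Gx,Gw]$ is a standard $2\times2$ Gaussian matrix, which is almost surely invertible.

In (P), the pair $(Gx,Gw)$ has the law of $(z,\ \mathrm i\beta z+\sqrt{1-\beta^2}\,z')$ for some $\beta\in[-1,1]$, with $z,z'$ independent standard complex Gaussians. Its real determinant is $\beta|z|^2+\sqrt{1-\beta^2}\operatorname{Im}(\bar zz')$, which is almost surely non-zero. So $\mathbb E\sigma$ is a positive continuous function of $\beta$, and it has a positive minimum. ∎

**Proof of Prop. 4.1.** Apply Thm. 3.1 to $T_r$ with $\varepsilon=c_0/8$, once with $f=\|\cdot\|$ and once with $f=\sigma$. Then use Prop. 2.1. The first bound in (4.2) extends from $T_r$ to all $u$ by homogeneity. ∎

**Proof of Thm. 5.1.** Work on the event of Prop. 4.1. Fix the absolute constants
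$$L=2K/c_0,\qquad\delta=c_0/(48L),\qquad C_1=(20L/c_0)^2.$$
Choose $c$ so that $K\sqrt{|O|/M}\le\delta\tau/2$. By Cauchy–Schwarz and (4.2),
$$M^{-1}\sum_{\kappa\in O}\|A_\kappa u\|\le\tfrac12\delta\tau\|u\|_{(r)}\quad\text{for all }u.\tag{C.1}$$
Write $\mathcal L(u)=\operatorname{avg}|\nu_\kappa^*A_\kappa u|$. We first assume that $x$ is $s$-simple, $\|x\|=1$ and $\eta\le\delta\tau/2$. Then $\|x\|_{(r)}=1$.

*Step 1: The constraint.* Let $\kappa\notin O$. The vector $A_\kappa x+e_\kappa$ is orthogonal to $\nu_\kappa$, and $\operatorname{Re}g_\kappa\ge\tau|g_\kappa|$. Hence
$$|\nu_\kappa^*A_\kappa x|\le\|e_\kappa\|,\qquad\operatorname{Re}\pi_\kappa^*A_\kappa x\ge\tau\|A_\kappa x\|-2\|e_\kappa\|.$$
For $\kappa\in O$, both inequalities hold trivially with $\|A_\kappa x\|$ in place of $\|e_\kappa\|$. By (4.2) and (C.1),
$$\mathcal L(x)\le\delta\tau,\qquad|a(x)|\ge\tfrac12c_0\tau,\qquad|a(u)|\le K\|u\|_{(r)}\ \text{ for all }u.\tag{C.2}$$
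In particular, (2.1) is feasible.

*Step 2: The error.* Put $h=a(x)\bar u-x$. Then $a(h)=0$. By homogeneity, the objective of (2.1) at $x+h$ is at most its value at $x$.

Write $h=\beta x+w$ with $\beta\in\mathbb K$ and $w\perp x$, and let $N=\|w\|_{(r)}$. From $\beta a(x)=-a(w)$ and (C.2),
$$|\beta|\le LN/\tau,\qquad\|h\|\le\|h\|_{(r)}\le2LN/\tau.\tag{C.3}$$
We may assume $N>0$, since otherwise $h=0$.

*Step 3: The objective.* Simplicity of $x$, (C.3) and $\sqrt{s/r}=\tau/\sqrt{C_1}$ give
$$\frac{\|x+h\|_\sharp-\|x\|_\sharp}{\sqrt r}\ge\frac{\|w\|_\sharp}{\sqrt r}-\sqrt{\frac sr}\,(|\beta|+2\|h\|)\ge\frac{\|w\|_\sharp}{\sqrt r}-\frac{c_0}4N.\tag{C.4}$$
Next apply (4.3) to $x$ and $w/N$, and use (2.2) with $\nu=\nu_\kappa$. This yields
$$\mathcal L(w)\ge c_0\|w\|-(c_0/8+\delta)N.$$
By (C.2) and (C.3), we also have $\mathcal L(h)\ge\mathcal L(w)-L\delta N$.

Use $|z+z'|-|z|\ge|z'|-2|z|$ outside $O$, and $|z+z'|-|z|\ge|z'|-2|z'|$ on $O$. With (C.1) and (C.3), we obtain
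$$\mathcal L(x+h)-\mathcal L(x)\ge\mathcal L(h)-2\eta-2L\delta N\ge c_0\|w\|-\frac{c_0}4N-2\eta.\tag{C.5}$$
The last step uses $\delta+3L\delta\le c_0/8$.

The left-hand sides of (C.4) and (C.5) have a non-positive sum. Since $c_0\|w\|+\|w\|_\sharp/\sqrt r\ge c_0N$, it follows that $N\le4\eta/c_0$. By (C.3),
$$\|a(x)\bar u-x\|\le\frac{8L\eta}{c_0\tau}.$$

*Step 4: General signals.* Let $x$ be arbitrary and $x'$ be $s$-simple. Treat $A_\kappa(x-x')$ as part of the noise. By (4.2), the new noise level is at most $\eta'=\eta+K\|x-x'\|_{(r)}$.

If $\eta'<\frac12\delta\tau\|x'\|$, normalise $x'$ and apply Steps 1–3. Otherwise $\|x\|\le2\eta'/(\delta\tau)+\|x-x'\|$, and $\alpha=0$ satisfies the claim. Taking the infimum over $x'$ completes the proof. ∎

**Proof of Thm. 4.1.** For the $\ell_1$ norm, $\omega=r$ is a complexity bound for $T_r$ by case (a) of Def. 1.2. Apply Thm. 5.1 with $\eta=0$ and $O=\emptyset$. Every solution is a multiple of $x$, and the constraint fixes this multiple. The formula for the gains follows from $y_\kappa=\alpha g_\kappa A_\kappa\bar u$. ∎

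**Proof of Cor. 4.1.** Normalise $x$. For part 1, work on the event of Prop. 4.1 with $r=C_1s$. An $s$-sparse vector $u$ that explains the data with non-zero gains satisfies $\mathcal L(u)=\mathcal L(x)=0$. Its component $w$ orthogonal to $x$ is $2s$-sparse and satisfies $\mathcal L(w)=0$. If $w\ne0$, then $w/\|w\|\in T_r$, and (2.2) contradicts (4.3).

For part 2, take $\tau=s^{-1/2}$, so that $r=C_1s^2$. For each $j\in[n]$, solve (2.1) with the constraint $u_j=1$ in place of $a(u)=1$. When $|x_j|$ is maximal, the functional $u\mapsto u_j$ satisfies (C.2). Steps 2 and 3 above then show that the solution is a multiple of $x$. By the argument of part 1, every output that is $s$-sparse and has $\mathcal L=0$ is such a multiple. ∎
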